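\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\Pv}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Zm}{\mathcal{Z}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bmu}{\bar\mu}
\newcommand{\wt}{\widetilde}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\toindis}{\overset{d}{\longrightarrow}}
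\newcommand{\toinp}{\overset{\Pv}{\longrightarrow}}
\numberwithin{equation}{section}

\begin{document}
\title[Limit laws of the maximal degree]{All limit laws of the maximal degree in preferential attachment models with additive fitness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In preferential attachment with additive fitness, each new vertex sends $m$ edges to older vertices, which are chosen proportionally to their in-degree plus an independent copy of a random fitness $\F$. We determine exactly when the maximal degree, centred and rescaled, has a non-degenerate limit law. This happens if and only if the tail of $\F$ is regularly varying, or $\theta=1+\E[\F]/m$ is finite and $\E[(\F\wedge x)^\theta]$ is slowly varying. We identify the limit in every case. This includes both boundaries between the weak, strong and extreme disorder regimes of Lodewijks and Ortgiese. For an arbitrary fitness distribution we also show that one vertex eventually keeps the maximal degree if $\theta$ and $\E[\F^\theta]$ are finite, and that otherwise the maximal degree is almost surely asymptotic to an explicit function of the fitness values. The proofs combine an exponential supermartingale with Tauberian arguments.
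\end{abstract}

\maketitle

\section{Introduction}

Many large networks contain a few vertices whose degree is far above the typical one, and a model of network growth should predict how large these hubs are and when they were born. In the preferential attachment model of Barab\'asi and Albert \cite{BA}, a vertex attracts new edges at a rate that is linear in its degree. M\'ori \cite{Mori} proved that the maximal degree then grows like the degree of a fixed vertex, so that age decides who becomes a hub. For non-linear attachment rules, the question whether one vertex keeps the lead forever is studied in \cite{DM,BB,Iyer}.

Young vertices stand a better chance if every vertex carries a random fitness. The fitness may multiply the degree, as proposed by Bianconi and Barab\'asi \cite{BiB}, or be added to it, as proposed by Erg\"un and Rodgers \cite{ER}. This paper concerns the additive model. Bhamidi \cite{Bh} analysed it for bounded fitness, and Lo \cite{Lo} studied its local limit in that case. S\'enizergues \cite{Sen} proved $\ell^p$-convergence of the rescaled degree sequence in the tree case, under growth conditions on the fitness sequence.

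The closest earlier work is by Lodewijks and Ortgiese \cite[Theorem 2.7]{LO}. Let $m$ be the out-degree and $\theta=1+\E[\F]/m$. They show that if $\E[\F^{\theta+\eps}]<\infty$, then a fixed vertex eventually has the maximal degree, which is of order $n^{1/\theta}$ (\emph{weak disorder}). If the tail of $\F$ is regularly varying with index $-\gamma$, then the maximal degree is of the order of the maximal fitness for $1<\gamma<\theta$ (\emph{strong disorder}) and of order $n$ for $0<\gamma<1$ (\emph{extreme disorder}), and they find the limit laws. Their theorem leaves out the values $\gamma\in\{0,1,\theta\}$, and it says nothing about the maximal degree for heavy tails that are not regularly varying.

We remove all assumptions on the fitness distribution. Our main result is an analogue of the Fisher--Tippett--Gnedenko theorem: we give a necessary and sufficient condition for the maximal degree to have a limit law, and we list all limits. Three regimes are added to those of \cite{LO}. For a pure power law with $\gamma=\theta$, the maximal degree is of order $(n\log n)^{1/\theta}$ and belongs to a vertex born at time about $n^U$, with $U$ uniform on $(0,1)$. For a pure power law with $\gamma=1$ it is of order $n/\log n$. In both cases the limit is Fr\'echet. For $\gamma=0$ the limit is the Dickman law. We also replace the sufficient conditions in the three almost sure statements of \cite[Theorem 2.7]{LO} by conditions that are necessary and sufficient. All results hold for the three variants of the model considered in \cite{LO}.

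As in \cite{LO}, we first compare the degrees with their conditional means given the fitness values, and then study these means. Our comparison is almost sure and needs no hypothesis on the tail. Most of the remaining work goes into the necessity of the condition. The conditional means are dependent, and they are self-normalised when $\E[\F]=\infty$, so that classical extreme value theory does not apply to them directly. We recover regular variation with two Tauberian arguments. One uses the cancellation argument of Jacobsen, Mikosch, Rosi\'nski and Samorodnitsky \cite{JMRS}. The other is in the spirit of Breiman's work on self-normalised sums \cite{Br}.

\medskip
\noindent\textbf{Notation.} We write $[n]=\{1,\dots,n\}$, $x_n\sim y_n$ if $x_n/y_n\to1$, and $x_n\asymp y_n$ if the ratio is bounded away from $0$ and $\infty$. A term $o_\Pv(1)$ tends to zero in probability. The law conditional on all fitness values is $\Pv_\F$. We set $1/\infty=0$. The Fr\'echet law with distribution function $\exp(-\kappa x^{-\gamma})$, $x>0$, is denoted by $\Fr(\gamma,\kappa)$. We use Karamata's theorem and Potter's bounds \cite[Section 1.5]{BGT} without further reference.

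\section{Definitions and main results}

Let $\F,\F_1,\F_2,\dots$ be i.i.d.\ with law $\mu$ on $(0,\infty)$. Put $\bmu(x):=\Pv(\F>x)$, $S_n:=\F_1+\dots+\F_n$ and $\F_n^*:=\max_{i\in[n]}\F_i$. The following models are those of \cite{LO}.

\begin{definition}\label{def:model}
Fix $m,m_0,n_0\in\N$ and a directed graph $\G_{n_0}$ on $[n_0]$ with $m_0$ edges. For $n\ge n_0$ and $i\in[n]$, let $\Zm_n(i)$ be the in-degree of $i$ in $\G_n$, and set
\[
X_n(i):=\Zm_n(i)+\F_i,\qquad D_n:=m_0+m(n-n_0)+S_n .
\]
Let $\A_n$ be generated by all fitness values and by $\G_{n_0},\dots,\G_n$. Given $\A_n$, we obtain $\G_{n+1}$ by adding the vertex $n+1$ and edges from it to $[n]$, according to one of three rules.
\begin{description}
\item[(PAFRO)] Here $m=1$. Vertex $i$ receives one edge with probability $X_n(i)/D_n$ and none otherwise. These events are pairwise non-positively correlated.
\item[(PAFFD)] There are $m$ independent edges, each ending in $i$ with probability $X_n(i)/D_n$.
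\item[(PAFUD)] There are $m$ edges, drawn in turn. Each ends in $i$ with probability proportional to $\F_i$ plus the current in-degree of $i$, which includes the edges drawn before it.
\end{description}
\end{definition}

Let $M_n:=\max_{i\in[n]}\Zm_n(i)$, and let $I_n$ be the smallest vertex attaining this maximum. Define
\[
\theta:=1+\E[\F]/m\in(1,\infty],\qquad L(x):=\E[\F\wedge x],\qquad H(x):=\E[(\F\wedge x)^\theta]\quad(\text{if }\theta<\infty).
\]
We say that $\mu$ is a \emph{power law with index} $\gamma\in[0,\infty)$ if $x^\gamma\bmu(x)$ is slowly varying at infinity. The exponent $\alpha$ of \cite{LO} is $\gamma+1$. We can now state the main result.

\begin{theorem}[Existence of a limit law]\label{thm:main}
For each of the three models and every fitness distribution, the following are equivalent.
\begin{itemize}
\item[(a)] There are $c_n\in\R$ and $d_n>0$ such that $(M_n-c_n)/d_n$ converges in distribution to a non-degenerate random variable.
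\item[(b)] There are $b_n>0$ such that $M_n/b_n$ converges in distribution to a finite random variable that is not almost surely zero.
\item[(c)] Either $\mu$ is a power law with index $\gamma\in[0,\theta)$, or $\theta<\infty$ and $H$ is slowly varying.
\end{itemize}
\end{theorem}

\begin{remark}
Since $H(x)=\theta\int_0^xy^{\theta-1}\bmu(y)\dd y$, power laws with index $\gamma\ge\theta$ satisfy the second alternative in (c). Thus every power law is covered. For an example that is not a power law, let $\F=c\,2^N$, where $N$ is geometric with $\Pv(N\ge k)=2^{-\gamma k}$. Then $M_n$ has a limit law if $\gamma\ge\theta$ and has none if $\gamma<\theta$.
\end{remark}

To describe the limits, let $u_n:=\inf\{x:\bmu(x)\le1/n\}$. For $n\ge2$, let $s_n$ be the positive solution of $s_n=nL(s_n)$, and put $\theta_n:=1+L(s_n)/m$. This sequence is non-decreasing and tends to $\theta$. For $t\in(0,1]$ set
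\[
g(t):=\theta(t^{-1/\theta}-1)\quad\text{if }\theta<\infty,\qquad g(t):=\log(1/t)\quad\text{if }\theta=\infty .
\]
For $0\le\operatorname{Re}z<\theta$, the Beta and Gamma integrals give
\begin{equation}\label{eq:kappa}
\kappa(z):=\int_0^1g(t)^z\dd t=
\begin{cases}\theta^z\,\Gamma(1+z)\Gamma(\theta-z)/\Gamma(\theta),&\theta<\infty,\\ \Gamma(1+z),&\theta=\infty.\end{cases}
\end{equation}
The five cases of the next theorem partition condition (c). By convergence of types, they give all possible limits in (a), up to affine maps.

\begin{theorem}[The limit laws]\label{thm:laws}
The following holds for each of the three models.
\begin{itemize}
\item[(i)] \emph{Weak disorder.} Suppose that
\begin{equation}\label{eq:WD}
\theta<\infty\quad\text{and}\quad\E[\F^\theta]<\infty. \tag{WD}
\end{equation}
Then $M_n/n^{1/\theta}$ converges almost surely to a positive, finite random variable without atoms.
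\item[(ii)] \emph{Critical disorder.} Suppose that $\theta<\infty$ and that $H$ is slowly varying and unbounded. Choose $b_n\to\infty$ with $b_n^\theta\sim nH(b_n)$. Then
\[
\Big(\frac{H(b_n(I_n/n)^{1/\theta})}{H(b_n)},\frac{M_n}{b_n}\Big)\toindis(U,W),
\]
where $U$ is uniform on $(0,1)$, and $W$ is independent of $U$ with law $\Fr(\theta,1)$.
\item[(iii)] \emph{Strong disorder.} If $\mu$ is a power law with index $\gamma\in[1,\theta)$, then
\[
(I_n/n,\ \theta_nM_n/u_n)\toindis(I,W),
\]
where $I$ has density $g^\gamma/\kappa(\gamma)$ on $(0,1)$, and $W$ is independent of $I$ with law $\Fr(\gamma,\kappa(\gamma))$.
\item[(iv)] \emph{Extreme disorder.} Let $\mu$ be a power law with index $\gamma\in(0,1)$. Let $\Pi$ be a Poisson process on $(0,1)\times(0,\infty)$ with intensity $\mathrm dt\times\gamma f^{-\gamma-1}\mathrm df$, and put $\sigma(s):=\sum_{(t,f)\in\Pi,\,t\le s}f$. Then
\[
\frac{M_n}{mn}\toindis\max_{(t,f)\in\Pi}\int_t^1\frac f{\sigma(s)}\dd s .
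\]
\item[(v)] \emph{Slowly varying tails.} If $\mu$ is a power law with index $0$, then $\Pv(M_n\le xmn)\to\varrho(1/x)$ for all $x>0$, where $\varrho$ is the Dickman function.
\end{itemize}
\end{theorem}

Part (iv), part (iii) for $\gamma>1$, and the convergence in part (i) under the assumption $\E[\F^{\theta+\eps}]<\infty$ are due to \cite{LO}. They are included because the classification needs them.

\begin{remark}
At the two phase boundaries, pure power laws behave as follows. If $\bmu(x)\sim cx^{-\theta}$, then $H(x)\sim c\theta\log x$, and (ii) becomes
\[
\Big(\frac{\log I_n}{\log n},\frac{M_n}{(cn\log n)^{1/\theta}}\Big)\toindis(U,W).
\]
If $\bmu(x)\sim c/x$, then by (iii) the law of $M_n\log n/(mn)$ tends to $\Fr(1,1)$, whatever the value of $c$, and the limit of $I_n/n$ has density $\log(1/t)$. The profile $g(t)=\log(1/t)$ also governs the maximal degree of weighted recursive graphs \cite{LO2}.
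\end{remark}

Our last theorem concerns almost sure behaviour. Let $q_n:=m/D_n$, and for $i\le n$ define
\[
a_n:=\prod_{j=n_0}^{n-1}(1+q_j),\qquad e_n(i):=\F_i\Big(\frac{a_n}{a_i}-1\Big),\qquad B_n:=\max_{i\in[n]}e_n(i),
\]
with $a_n=1$ for $n\le n_0$. These quantities depend only on $\F_1,\dots,\F_n$. For $i>n_0$, $e_n(i)$ is the mean of $\Zm_n(i)$ under $\Pv_\F$.

\begin{theorem}[Almost sure behaviour]\label{thm:as}
For each of the three models and every fitness distribution, the following holds almost surely.
\begin{itemize}
\item[(i)] Let $\theta<\infty$ and $i\in\N$. Then $\Zm_n(i)/n^{1/\theta}$ has a limit in $(0,\infty)$ if $\E[\F\log^+\F]<\infty$, and tends to infinity otherwise.
\item[(ii)] Let $i\in\N$. Then $\lim_n\Zm_n(i)$ is finite if $\int_1^\infty\frac{\mathrm dx}{xL(x)}<\infty$, and infinite otherwise.
\item[(iii)] If \eqref{eq:WD} holds, then $I_n$ is eventually constant. Otherwise $I_n\to\infty$ and $M_n/B_n\to1$.
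\end{itemize}
\end{theorem}

\section{Overview of the proofs}\label{sec:overview}

In Section \ref{sec:conc} we show that, when \eqref{eq:WD} fails, all degrees are within $o(B_n)$ of the numbers $e_n(i)$. After that the graph plays no further role, and we study $B_n$ in three situations.

In Section \ref{sec:crit}, all moments of order less than $\theta$ are finite. Then $a_n/n^{1/\theta}$ converges, and $B_n$ is asymptotically a maximum of independent random variables.

In Section \ref{sec:stable}, $L$ is slowly varying. Then $\theta_ne_n(i)\approx\F_ig(i/n)$ for the young vertices $i\ge\delta n$. For an irregular tail the old vertices may dominate over long periods, and for them this approximation can fail. We show that, if a limit law exists, then domination by young vertices at one large time propagates to all later times.

In Section \ref{sec:lin}, the mean is infinite and $B_n$ is of order $n$, at least along a subsequence. Here we consider the unlikely event that one vertex receives almost all edges. Its probability compares a single very large fitness with the sum of all the others, and a Tauberian argument extracts regular variation from this comparison. Section \ref{sec:proofs} assembles the theorems.

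To treat (a) and (b) of Theorem \ref{thm:main} together, we prove the converse statements under the following assumption. The number $\omega_n$ is the share of the centring in the normalisation.

\begin{assumption}\label{ass}
There are $b_n>0$, $\omega_n\in[0,1]$ and a finite random variable $W\ge0$ with $\Pv(W>0)>0$, such that $B_n/b_n\toindis\omega+(1-\omega)W$ along every subsequence on which $\omega_n$ has a limit $\omega$.
\end{assumption}

The limit is at least $\omega$ and lies between $1\wedge W$ and $1\vee W$. Passing to subsequences, we obtain three consequences.
\begin{itemize}
\item[(C1)] For $y>1$, $\limsup_n\Pv(B_n\ge yb_n)\le\Pv(W\ge y)$. In particular, $B_n/b_n$ is tight.
\item[(C2)] There are $w\in(0,1)$ and $\pi\in(0,1/4)$ with $\Pv(B_n>wb_n)>\pi$ for all large $n$.
\item[(C3)] If $\liminf\Pv(B_n\le\eps b_n)>0$ along a subsequence, then $\limsup\omega_n\le\eps$ along it.
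\end{itemize}

We use two classical facts, see \cite[Propositions 0.2, 0.3 and 1.11]{Res}.
\begin{itemize}
\item[(E1)] Let $W\ge0$ be non-degenerate. If for every $k\in\N$ there is $c_k>0$ such that $\Pv(W\le c_kx)^k=\Pv(W\le x)$ for all $x$, then $W$ has a Fr\'echet law.
\item[(E2)] If the maximum of $n$ i.i.d.\ positive random variables, divided by some $b_n>0$, has a non-degenerate limit law, then this law is some $\Fr(\gamma,\kappa)$ and their tail is regularly varying with index $-\gamma$.
\end{itemize}
We also use that, for finitely many $p_i\in[0,1/2]$,
\begin{equation}\label{eq:prod}
0\le\e^{-\sum_ip_i}-\prod_i(1-p_i)\le\e^{-\sum_ip_i}\sum_ip_i^2\le\max_ip_i .
\end{equation}

\section{Concentration of the degrees}\label{sec:conc}

This section proves the following two propositions.

\begin{proposition}\label{prop:deg}
Let the fitness distribution be arbitrary.
\begin{itemize}
\item[(a)] For every $i$, $X_n(i)/a_n$ converges almost surely to a limit $\xi_i\in(0,\infty)$.
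\item[(b)] For every $\eps\in(0,1]$ there is an almost surely finite $K_\eps$ such that, for all $i$ and all $n\ge i\vee n_0$,
\begin{equation}\label{eq:unif}
|\Zm_n(i)-e_n(i)|\le\eps e_n(i)+K_\eps\frac{a_n}{a_i}\log(i+1).
\end{equation}
\item[(c)] If $\theta<\infty$, then under $\Pv_\F$ the $\xi_i$ have no atoms and are almost surely distinct.
\end{itemize}
\end{proposition}

\begin{proposition}\label{prop:conc}
If \eqref{eq:WD} fails, then almost surely $B_n/a_n\to\infty$ and
\[
\max_{i\in[n]}|\Zm_n(i)-e_n(i)|=o(B_n).
\]
\end{proposition}

In all three models, the increment $\Delta_n(i):=X_{n+1}(i)-X_n(i)$ satisfies
\begin{equation}\label{eq:incr}
0\le\Delta_n(i)\le m,\qquad\E[\Delta_n(i)\mid\A_n]=q_nX_n(i),\qquad n\ge i\vee n_0 .
\end{equation}
For PAFUD this follows from $\prod_{j=0}^{m-1}(1+1/(D_n+j))=1+q_n$. Hence $X_n(i)/a_n$ is a martingale under $\Pv_\F$, as in \cite{Mori,LO}. We begin with a deviation bound for it that is uniform in time.

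\begin{lemma}\label{lem:exp}
Let $k\ge i\vee n_0$, $\rho_n:=a_k/a_n$, $\eps\in(0,1]$ and $t>0$. Given $\A_k$, with probability at least $1-2\e^{-t}$,
\[
|\rho_nX_n(i)-X_k(i)|\le\eps(1-\rho_n)X_k(i)+16mt/\eps\qquad\text{for all }n\ge k .
\]
\end{lemma}

\begin{proof}
We drop $i$ from the notation. For $|\lambda|\le1/m$ we have $\e^{\lambda\Delta_n}\le1+(\lambda+m\lambda^2)\Delta_n$, so
\[
\E[\e^{\lambda X_{n+1}}\mid\A_n]\le\exp\{X_n(\lambda(1+q_n)+mq_n\lambda^2)\}.
\]
Let $s=\pm\eps/(8m)$ and $\lambda_n:=s\rho_n(1+4ms\rho_n)$. Then $|\lambda_n|\le2|s|\rho_n\le1/m$. Since $\rho_{n+1}(1+q_n)=\rho_n$,
\[
\lambda_{n+1}(1+q_n)+mq_n\lambda_{n+1}^2\le s\rho_n+4ms^2\rho_n\rho_{n+1}+4ms^2q_n\rho_{n+1}^2\le\lambda_n .
\]
Thus $(\e^{\lambda_nX_n})_{n\ge k}$ is a supermartingale. By the maximal inequality, with probability at least $1-\e^{-t}$ we have for all $n\ge k$
\[
t\ge\lambda_nX_n-\lambda_kX_k=s(1+4ms\rho_n)(\rho_nX_n-X_k)-4ms^2(1-\rho_n)X_k .
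\]
As $1+4ms\rho_n\ge1/2$, this gives $s(\rho_nX_n-X_k)\le8ms^2(1-\rho_n)X_k+2t$. Divide by $|s|$ and use both signs.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:deg}]
We work under $\Pv_\F$.

(a) A non-negative martingale has a finite limit. If $a_n$ is bounded, then $\xi_i>0$ because $X_n(i)\ge\F_i$. Otherwise $\sum_n1/D_n=\infty$. By \eqref{eq:incr}, $\Pv(\Delta_n(i)\ge1\mid\A_n)\ge\F_i/D_n$, so $X_n(i)\to\infty$ by the conditional Borel--Cantelli lemma. Lemma \ref{lem:exp} with $\eps=1/4$ and $t=X_k(i)/(256m)$ gives
\[
\Pv(\xi_i=0\mid\A_k)\le2\e^{-X_k(i)/(256m)}\longrightarrow0 .
\]

(b) For $i>n_0$, apply Lemma \ref{lem:exp} with $k=i$ and $t=2\log(i+1)$, and multiply by $a_n/a_i$. By the Borel--Cantelli lemma, \eqref{eq:unif} holds with the constant $32m/\eps$ for all but finitely many $i$. For each remaining $i$, the sequence $|\Zm_n(i)-e_n(i)|/a_n$ is bounded by (a).

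(c) Fix $i\ne j$, $\chi\in\{0,1\}$ and $z\in\R$. We must show that $\xi_i-\chi\xi_j\ne z$ almost surely. For large $k$ put
\[
N:=a_k(\xi_i-\chi\xi_j-z),\qquad v:=X_k(i)+\chi X_k(j).
\]
Since $\theta<\infty$, we have $a_n\to\infty$, so $v\ge1$ eventually by the proof of (a). On $\{v\ge1\}$, Lemma \ref{lem:exp} with $\eps=v^{-1/2}$ shows that the martingale $\rho_n(X_n(i)-\chi X_n(j))$, $n\ge k$, is bounded in $L^4$, and that the fourth central moment of $N$ given $\A_k$ is at most $Cv^2$, where $C$ depends only on $m$.

We next bound the variance from below. We have $D_n\sim m\theta n$ and $X_n(i)\le m_0+mn+\F_i$. Hence $X_n(i)/D_n\le1-c$ with $c:=(1-1/\theta)/2$, for all $n$ beyond a threshold that depends only on the fitness values. The same holds for $j$. Given $\A_n$, the variable $\Delta_n(i)$ is Bernoulli, binomial or beta-binomial, so its variance is at least $q_nX_n(i)(1-X_n(i)/D_n)$. Its covariance with $\Delta_n(j)$ is non-positive. This is assumed in PAFRO, and in the other two models the increments are multinomial or Dirichlet-multinomial. By orthogonality of martingale increments and $q_n\le m$,
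\[
\Var(N\mid\A_k)\ge cv\sum_{n\ge k}\frac{\rho_{n+1}^2q_n}{\rho_n}=cv\sum_{n\ge k}\frac{\rho_n-\rho_{n+1}}{1+q_n}\ge\frac{cv}{1+m}.
\]
Therefore $\E[N^4\mid\A_k]\le C'\E[N^2\mid\A_k]^2$, with $C'$ independent of $k$. The Cauchy--Schwarz inequality gives $\Pv(\xi_i-\chi\xi_j\ne z\mid\A_k)\ge1/C'$ for all large $k$, and L\'evy's zero--one law completes the proof.
\end{proof}

For Proposition \ref{prop:conc} we need to know how fast $a_n$ and $B_n$ grow. The strong law of large numbers gives, also when $\theta=\infty$,
\begin{equation}\label{eq:slln}
nq_n\to1/\theta,\qquad a_n=n^{1/\theta+o(1)}\qquad\text{almost surely.}
\end{equation}

\begin{lemma}\label{lem:an}
The following holds almost surely.
\begin{itemize}
\item[(a)] Let $\theta<\infty$. Then $a_n/n^{1/\theta}$ has a limit $A\in(0,\infty)$ if $\E[\F\log^+\F]<\infty$, and tends to infinity otherwise.
\item[(b)] The sequence $a_n$ is bounded if $\int_1^\infty\frac{\mathrm dx}{xL(x)}<\infty$, and unbounded otherwise.
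\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\zeta_i:=\F_i\wedge i-L(i)$ and $N_j:=\zeta_1+\dots+\zeta_j$. Since $\E[\F]<\infty$, we have $\F_i\le i$ eventually, and $\sum_i\E[\zeta_i^2]/i^2<\infty$. It follows that $\sum_jN_j^2/j^3$ has finite mean and that $\sum_i\zeta_i/i$ converges. By summation by parts and Kronecker's lemma, $\sum_jN_j/j^2$ converges too. Write $D_j=m\theta j(1-\tau_j+\nu_j)$, where
\[
\tau_j:=\frac1{m\theta j}\sum_{i\le j}\E[(\F-i)_+],\qquad\nu_j=\frac{N_j+O(1)}{m\theta j}.
\]
Both sequences tend to zero, and $\sum_j\nu_j/j$ and $\sum_j\nu_j^2/j$ converge. Moreover,
\[
\log(1+q_j)=\frac1{\theta j}\big(1+\tau_j-\nu_j+O(\tau_j^2+\nu_j^2+1/j)\big).
\]
As $\tau_j\ge0$, the sequence $\log(a_n/n^{1/\theta})$ converges if $\sum_j\tau_j/j<\infty$ and tends to $+\infty$ otherwise. This series converges if and only if $\sum_i\E[(\F-i)_+]/i$ does, that is, if and only if $\E[\F\log^+\F]<\infty$.

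(b) Let $S_j':=mj+S_j$ and $\Sigma_n:=\sum_{j=0}^n(1+S_j')^{-1}$. Then $a_n$ is bounded if and only if $\Sigma_\infty<\infty$, which is a tail event. We have
\[
\E[\Sigma_\infty]=\int_0^\infty\frac{\e^{-\lambda}\dd\lambda}{1-\E[\e^{-\lambda(m+\F)}]},
\]
and the denominator is of order $\lambda L(1/\lambda)$ for $\lambda\le1$. So $\E[\Sigma_\infty]$ is finite exactly when the integral in (b) is. Suppose that it is infinite. From $S_k'\ge S_k'-S_j'$ for $j\le k$ and independence, $\E[\Sigma_n^2]\le2\E[\Sigma_n]^2$. The Paley--Zygmund inequality gives $\Pv(\Sigma_\infty=\infty)\ge1/8$, so this probability is one.
\end{proof}

The next lemma shows that the logarithm in \eqref{eq:unif} is harmless, however irregular the tail is. We use the elementary bound
\begin{equation}\label{eq:elow}
e_n(i)\ge m\F_i\sum_{j=i\vee n_0}^{n-1}\frac1{D_j}.
\end{equation}

\begin{lemma}\label{lem:log}
If $\F$ is unbounded, then $B_n/\log n\to\infty$ almost surely.
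\end{lemma}

\begin{proof}
Fix $\delta>0$. Let $p_n:=(\log n)^{-2}$ and choose $x_n$ with $\Pv(\F>x_n)\le p_n\le\Pv(\F\ge x_n)$, so that $x_n\to\infty$. Let $S_l^>$ be the sum of those $\F_i$, $i\le l$, that exceed $x_n$. Almost surely, for all large $n$ and all $l\ge\sqrt n$,
\[
\F^*_{\lfloor\sqrt n\rfloor}\ge x_n,\qquad\#\{i\le l:\F_i>x_n\}\le2p_nl,\qquad D_l-S_l^>\le\delta x_nl .
\]
The first two claims follow from the Borel--Cantelli lemma, since they fail with probability at most $\e^{-p_n\lfloor\sqrt n\rfloor}$ and $\e^{-p_nl/3}$. For the third, fix $y$ with $L(y)/y<\delta/2$. Once $x_n\ge y$, we have $(S_l-S_l^>)/x_n\le\sum_{i\le l}(\F_i\wedge y)/y$, and the strong law applies.

Suppose first that $S_l^>\le\delta x_nl$ for all $l\in[\sqrt n,n/2]$. Then $D_l\le2\delta x_nl$ for these $l$. Applying \eqref{eq:elow} to a vertex $i\le\sqrt n$ with $\F_i\ge x_n$ gives $B_n\ge\log n/(5\delta)$ for large $n$.

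Otherwise, $S_l^>>\delta x_nl$ for some $l\in[\sqrt n,n/2]$. Then $S_j^>/D_j\ge1/3$ for $l\le j<2l$, and \eqref{eq:elow} gives
\[
4p_nl\,B_n\ge\sum_{i\le2l:\,\F_i>x_n}e_n(i)\ge\sum_{j=l}^{2l-1}\frac{S_j^>}{D_j}\ge\frac l3 .
\]
So $B_n\ge(\log n)^2/12$ in this case. Since $\delta$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conc}]
As \eqref{eq:WD} fails, $\F$ is unbounded. The sequence
\[
B_n/a_n=\max_{i\le n}\F_i(1/a_i-1/a_n)
\]
is non-decreasing. If $a_n$ is bounded, it tends to infinity by Lemma \ref{lem:log}. If $a_n\to\infty$, its limit is $\sup_i\F_i/a_i$, and we claim that this is infinite. If $\E[\F^p]=\infty$ for some $p\in(0,\theta)$, then $\F_i>i^{1/p}$ infinitely often, and the claim follows from \eqref{eq:slln}. If not, then $\theta<\infty$ and $a_i\sim Ai^{1/\theta}$ by Lemma \ref{lem:an}. Since $\E[\F^\theta]=\infty$, we have $\limsup_i\F_i/i^{1/\theta}=\infty$, and the claim follows again.

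Now fix $i_0>n_0$. For $i\le i_0$, the last term in \eqref{eq:unif} is $O(a_n)=o(B_n)$. For $i_0<i\le n$, monotonicity gives $a_n/a_i\le B_n/B_i$. Hence
\[
\limsup_{n\to\infty}\max_{i\in[n]}\frac{|\Zm_n(i)-e_n(i)|}{B_n}\le\eps+K_\eps\sup_{i>i_0}\frac{\log(i+1)}{B_i}.
\]
Let $i_0\to\infty$, using Lemma \ref{lem:log}, and then let $\eps\to0$.
\end{proof}

\section{Conditional means in the critical regime}\label{sec:crit}

To locate the maximum we split the vertex set in two. For real $k\in(0,n)$, write
\[
\mathbf B_n(k):=\Big(\max_{i\le k}e_n(i),\ \max_{k<i\le n}e_n(i)\Big),
\]
where an empty maximum is zero.

\begin{proposition}\label{prop:crit}
Suppose that $\theta<\infty$, $\E[\F^\theta]=\infty$, and $\E[\F^p]<\infty$ for all $p\in(0,\theta)$.
\begin{itemize}
\item[(a)] If Assumption \ref{ass} holds, then $H$ is slowly varying.
\item[(b)] Let $H$ be slowly varying, let $b_n$ be as in Theorem \ref{thm:laws}(ii), and let $u\in(0,1)$. Define $\tau_n$ by $H(\tau_nb_n)=uH(b_n)$. Then the law of $\mathbf B_n(\tau_n^\theta n)/b_n$ converges to $\Fr(\theta,u)\otimes\Fr(\theta,1-u)$.
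\end{itemize}
\end{proposition}

The law of $B_n$ will be expressed through
\[
G(x):=\E\Big[\Big(\frac\F{\F+x}\Big)^\theta\Big],\qquad\wt H(x):=x^\theta G(x).
\]
Note that $G$ is the tail of a positive random variable and that $\wt H$ is non-decreasing.

\begin{lemma}\label{lem:HH}
If one of $H$ and $\wt H$ is slowly varying, then $H(x)\sim\wt H(x)$.
\end{lemma}

\begin{proof}
The two functions are $H_\psi(x):=\E[\F^\theta\psi(x/\F)^\theta]$, with $\psi(y)=1\wedge y$ and $\psi(y)=y/(1+y)$ respectively. The ratio of the second $\psi$ to the first lies in $[1/2,1]$. Fix $K\ge1$. Both choices satisfy $\psi(y/(4K))\le\psi(y)/2$ for $y\le K$. Hence the event $\{x/\F\le K\}$ contributes at most $2(H_\psi(x)-H_\psi(x/(4K)))$ to $H_\psi(x)$. If one of the two functions is slowly varying, this event therefore contributes $o(H(x))$ to both. On its complement, the ratio of the integrands lies in $[(K/(K+1))^\theta,1]$. Let $K\to\infty$.
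\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:crit}]
Let $e_n'(i):=\F_i((n/i)^{1/\theta}-1)$. Almost surely, $\sup_{n>i}|e_n'(i)/e_n(i)-1|\to0$ as $i\to\infty$. This follows from $jq_j\to1/\theta$ for $n\le2i$, and from Lemma \ref{lem:an}(a) for $n>2i$. For fixed $i$, both $e_n(i)$ and $e_n'(i)$ are $O(a_n)=o(B_n)$ by Proposition \ref{prop:conc}. Hence $\max_i|e_n(i)-e_n'(i)|=o(B_n)$, and we may work with the independent variables $e_n'(i)$.

Let $x_n/n^{1/\theta}\to\infty$ and $J_n:=n(\F/(\F+x_n))^\theta$. Then $J_n\to0$ almost surely, and
\[
p_i:=\Pv(e_n'(i)>x_n)=\Pv(J_n>i).
\]
So $\max_ip_i\to0$. For any $k\in(0,n]$, the sum $\sum_{i\le k}p_i$ differs from $\E[J_n\wedge k]$ by at most $\E[J_n\wedge1]$, which tends to zero. Taking $k=n$ and using \eqref{eq:prod}, we get
\begin{equation}\label{eq:critlaw}
\Pv\big(\max_{i\le n}e_n'(i)\le x_n\big)=\e^{-nG(x_n)}+o(1).
\end{equation}

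(a) By (C1) and $B_n/a_n\to\infty$, we have $b_n/n^{1/\theta}\to\infty$. Along a subsequence with $\omega_n\to\omega$, \eqref{eq:critlaw} gives
\[
nG(xb_n)\to\Lambda(x):=-\log\Pv(\omega+(1-\omega)W\le x)
\]
for all $x>0$ outside a countable set. On these $x$, the function $x^\theta\Lambda(x)$ is non-decreasing, because $\wt H$ is. It is finite for large $x$, hence for all $x$, and this forces $\omega=0$. It is positive for some $x$, hence for all larger $x$, so $W$ is unbounded and in particular non-degenerate. Thus $(1-G(xb_n))^n$ converges weakly to $\Pv(W\le x)$ along the whole sequence. By (E2), $G$ and $\wt H$ are regularly varying. Since $\wt H$ is non-decreasing and $\wt H(x)\le x^{\theta-p}\E[\F^p]$ for all $p\in(0,\theta)$, its index is zero. Now apply Lemma \ref{lem:HH}.

(b) The function $H$ is continuous, strictly increasing, unbounded and slowly varying. So $\tau_n$ is well defined, $\tau_n\to0$, $\tau_nb_n\to\infty$ and $b_n/n^{1/\theta}\to\infty$. Take $x_n=xb_n$. By Lemma \ref{lem:HH}, $\sum_{i\le n}p_i\to x^{-\theta}$. The ratio of $\tau_n\wedge\frac\F{\F+x_n}$ to $\tau_n\wedge\frac\F{x_n}$ lies in $[(1+\tau_n)^{-1},1]$. Therefore
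\[
\E[J_n\wedge\tau_n^\theta n]\sim nx_n^{-\theta}H(x\tau_nb_n)\to ux^{-\theta}.
\]
So the sums of the $p_i$ over the two ranges tend to $ux^{-\theta}$ and $(1-u)x^{-\theta}$, and \eqref{eq:prod} gives the claim.
\end{proof}

\section{Conditional means for relatively stable fitness}\label{sec:stable}

In this section $L$ is slowly varying. This holds if $\E[\F]<\infty$, and also for power laws with index $1$ by \cite[Proposition 1.5.9a]{BGT}. The sequence $\theta_n$ is then slowly varying, and the sums are relatively stable: $S_n/s_n\toinp1$, see \cite[Theorem 8.8.1]{BGT}. We prove a limit theorem and its converse.

\begin{proposition}\label{prop:strong}
Let $\mu$ be a power law with index $\gamma\in[1,\theta)$, and let $t\in(0,1)$. Then the law of $\theta_n\mathbf B_n(tn)/u_n$ converges to $\Fr(\gamma,\int_0^tg^\gamma)\otimes\Fr(\gamma,\int_t^1g^\gamma)$.
\end{proposition}

\begin{proposition}\label{prop:strongconv}
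Suppose that $L$ is slowly varying, that $\E[\F^p]=\infty$ for some $p\in(0,\theta)$, and that Assumption \ref{ass} holds. Then $\mu$ is a power law with index $\gamma<\theta$.
\end{proposition}

Put $\wt B_n:=\theta_nB_n$, which is non-decreasing in $n$. For $\delta\in(0,1/2)$ we describe the old and the young vertices by
\[
O_n^\delta:=\theta_n\max_{i\le\delta n}e_n(i),\qquad Y_n^\delta:=\max_{\delta n<i\le n}\F_ig(i/n).
\]
The function $g$ is decreasing, $g(1/2)\ge\log2>1/2$, and $g(\delta)=o(\delta^{-\beta})$ as $\delta\to0$ for every $\beta>1/\theta$.

\begin{lemma}\label{lem:young}
Fix $\delta\in(0,1/2)$.
\begin{itemize}
\item[(a)] Uniformly in $\delta n<i\le n$, $\theta_ne_n(i)=(1+o_\Pv(1))\F_ig(i/n)$. Hence $\wt B_n=(1+o_\Pv(1))(O_n^\delta\vee Y_n^\delta)$.
\item[(b)] With probability tending to one, $O_n^\delta\le2g(\delta)\wt B_{\lceil2\delta n\rceil}$.
\item[(c)] If $x_n\to\infty$ and $k\in\N$, then
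\[
\Pv(Y_{kn}^\delta\le x_n)=\exp\Big\{-kn\int_\delta^1\bmu(x_n/g(t))\dd t\Big\}+o(1)=\Pv(Y_n^\delta\le x_n)^k+o(1).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Relative stability gives $D_{\lfloor tn\rfloor}/(mn\theta_n)\toinp t$ for each $t>0$. Since $D_j$ is increasing, $D_j=(1+o_\Pv(1))mj\theta_n$ uniformly in $j\in[\delta n/2,n]$. So $\log(a_l/a_i)=(1+o_\Pv(1))\theta_n^{-1}\log(l/i)$, and therefore
\begin{equation}\label{eq:ratio}
\theta_n(a_l/a_i-1)=(1+o_\Pv(1))g(i/l),\qquad\text{uniformly in }\delta n/2\le i<l\le n .
\end{equation}
This proves (a). For (b), let $k=\lfloor\delta n\rfloor$ and $l=\lceil2\delta n\rceil$. For all $i\le k$,
\[
\frac{e_n(i)}{e_l(i)}=\frac{a_n-a_i}{a_l-a_i}\le\frac{a_n-a_k}{a_l-a_k}\toinp\frac{g(\delta)}{g(1/2)}<2g(\delta)
\]
by \eqref{eq:ratio}, and $\theta_l\sim\theta_n$. For (c), the function $t\mapsto\bmu(x_n/g(t))$ is monotone, and on $[\delta,1)$ it is at most $\bmu(x_n/g(\delta))\to0$. So the sum of its values at the points $i/(kn)\in(\delta,1)$ differs by $o(1)$ from $kn$ times its integral. Now use \eqref{eq:prod}.
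\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:strong}]
We have $n\bmu(yu_n)\to y^{-\gamma}$, uniformly for $y$ bounded away from zero. By \eqref{eq:prod} and Lemma \ref{lem:young}(a), the maxima of $\theta_ne_n(i)/u_n$ over $\delta n<i\le tn$ and over $tn<i\le n$ have the joint limit law $\Fr(\gamma,\int_\delta^tg^\gamma)\otimes\Fr(\gamma,\int_t^1g^\gamma)$. It remains to show that
\begin{equation}\label{eq:oldneg}
\lim_{\delta\to0}\limsup_{n\to\infty}\Pv(O_n^\delta>\eta u_n)=0\qquad\text{for every }\eta>0 .
\end{equation}
Choose $\beta$ and $\eps>0$ with $1/\theta<\beta-\eps<\beta<1/\gamma$. By \eqref{eq:slln}, there is an almost surely finite $K$ with $a_n/a_i\le K(n/i)^{\beta-\eps}$ for all $i\le n$. Also $\log(a_n/a_i)\le(n/i)^\eps P_n$, where $P_n:=\sum_{j=n_0}^n(j/n)^\eps q_j$. Since $x-1\le x\log x$,
\begin{equation}\label{eq:oldbd}
\theta_ne_n(i)\le K\,\theta_nP_n\,\F_i(n/i)^\beta .
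\end{equation}
We claim that $\theta_nP_n$ is tight. Since $D_j\ge1+S_j$ and $1-\e^{-x}\ge(x\wedge1)/2$,
\[
\E[1/D_j]\le\int_0^\infty\e^{-\lambda}\,\E[\e^{-\lambda\F}]^j\dd\lambda\le\int_0^\infty\exp\{-\lambda-j\lambda L(1/\lambda)/2\}\dd\lambda .
\]
For $1/s_j\le\lambda\le1$, Potter's bound gives $j\lambda L(1/\lambda)\ge c(\lambda s_j)^{1/2}$ with a constant $c>0$. For $\lambda\ge1$ we have $\lambda L(1/\lambda)\ge L(1)$. Hence $\E[q_j]=O(1/s_j)$. As $s_j\asymp j\theta_j$, Karamata's theorem gives $\E[P_n]=O(1/\theta_n)$, which proves the claim. Finally, by Karamata's theorem and $\beta\gamma<1$,
\[
\Pv\Big(\max_{i\le\delta n}\F_i(n/i)^\beta>\eta u_n\Big)\le n\int_0^\delta\bmu(\eta u_ns^\beta)\dd s\longrightarrow\frac{\eta^{-\gamma}\delta^{1-\beta\gamma}}{1-\beta\gamma}.
\]
Together with \eqref{eq:oldbd}, this proves \eqref{eq:oldneg}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:strongconv}]
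Put $v_n:=\theta_nb_n$, so that $\wt B_n/v_n=B_n/b_n$, and fix
\[
1/\theta<\beta_1<\beta_2<\beta_3<1/p .
\]
We have $\max_{n/4<i\le n/2}\F_i\le2Y_n^{1/4}$, and for large $n$ five blocks of this length cover $[n]$. So $\F_n^*/v_n$ is tight by (C1) and Lemma \ref{lem:young}(a). In particular $v_n\to\infty$. With $w$ and $\pi$ from (C2), choose $K\ge1$ such that, for all large $n$,
\begin{equation}\label{eq:quant}
\Pv(\wt B_n>wv_n)>\pi,\qquad\Pv(\wt B_n>Kv_n)<\pi,\qquad\Pv(\F_n^*>Kv_n)<\pi .
\end{equation}
Since $\wt B_n$ is non-decreasing, it follows that
\begin{equation}\label{eq:mono}
v_l\le(K/w)v_n\qquad\text{for all large $l$ and all }n\ge l .
\end{equation}
Next let $l=\lceil2\delta n\rceil$. The event $\{\wt B_l\le Kv_l,\ \F_l^*\le Kv_l\}$ has probability at least $1/2$ and depends only on $\F_1,\dots,\F_l$. Splitting the remaining vertices into blocks of length at most $l$, we see that $\{\wt B_l\le Kv_l,\ \F_n^*\le Kv_l\}$ has probability at least $2^{-\lceil n/l\rceil}$. By Lemma \ref{lem:young}(a) and (b),
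\begin{equation}\label{eq:lowtail}
\liminf_{n\to\infty}\Pv\big(\wt B_n\le3Kg(\delta)v_{\lceil2\delta n\rceil}\big)>0\qquad\text{for every }\delta\in(0,1/2).
\end{equation}

\emph{Step 1: for every integer $T\ge2$, we have $v_{Tn}>T^{\beta_3}v_n$ for infinitely many $n$.}
Otherwise $v_{T^j}=O(T^{j\beta_3})$. The last bound in \eqref{eq:quant} implies $n\bmu(Kv_n)\le1$. So we would have $\bmu(x)=O(x^{-1/\beta_3})$, which contradicts $\E[\F^p]=\infty$.

\emph{Step 2: $\E[W^{1/\beta_2}]=\infty$.}
Let $T$ be a large integer, $\delta=1/(2T)$ and $x_n=T^{\beta_2}v_n$. By Lemma \ref{lem:young},
\begin{align*}
\Pv(\wt B_{Tn}>2x_n)&\le\Pv(O_{Tn}^\delta>x_n)+\Pv(Y_{Tn}^\delta>x_n)+o(1)\\
&\le\Pv(2g(\delta)\wt B_n>x_n)+T\,\Pv(\wt B_n>x_n/2)+o(1).
\end{align*}
By (C1), the upper limit in $n$ is at most
\[
\Pv\big(W\ge T^{\beta_2}/(2g(\delta))\big)+T\,\Pv\big(W\ge T^{\beta_2}/2\big).
\]
If $\E[W^{1/\beta_2}]$ were finite, this would tend to zero as $T\to\infty$. For some large $T$, \eqref{eq:quant} would then give $v_{Tn}\le2x_n/w\le T^{\beta_3}v_n$ for all large $n$. This contradicts Step 1.

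\emph{Step 3: there are $C$ and $n_1$ such that}
\begin{equation}\label{eq:growth}
v_l\le C(l/n)^{\beta_1}v_n\qquad\text{for all }n\ge l\ge n_1 .
\end{equation}
For an integer $T\ge2$, put $\delta=1/(2T)$ and $y=2KT^{\beta_1}$. We fix $T$ such that
\[
32Kg(\delta)\le T^{\beta_1}\qquad\text{and}\qquad\Pv(4y<W<16y)\ge2/T .
\]
The first condition holds for all large $T$. If the second failed for all large $T$, then summing over dyadic intervals would give $\Pv(W>x)=O(x^{-1/\beta_1})$, contrary to Step 2. So such a $T$ exists.

Call $n$ \emph{good} if $v_{Tn}\ge T^{\beta_1}v_n$. By Step 1 there are infinitely many good $n$. We show that $N:=Tn$ is good whenever $n$ is good and large. All limits in this paragraph are taken along the good $n$. Since $3Kg(\delta)v_n\le v_N/10$, \eqref{eq:lowtail} and (C3) give $\limsup\omega_N\le1/10$. Hence
\[
\liminf\Pv(\wt B_N>2yv_N)\ge\Pv(W>4y).
\]
On the other hand, Lemma \ref{lem:young}(b) and (C1) give
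\[
\limsup\Pv(O_N^\delta>yv_N)\le\limsup\Pv(\wt B_n>16yv_n)\le\Pv(W\ge16y).
\]
By Lemma \ref{lem:young}(a), it follows that $\liminf\Pv(Y_N^\delta>yv_N)\ge2/T$. By parts (a) and (c) of the same lemma,
\[
\liminf\Pv(\wt B_{TN}>yv_N/2)\ge1-(1-2/T)^T>\pi .
\]
Now \eqref{eq:quant} gives $Kv_{TN}\ge yv_N/2$, which says that $N$ is good.

Consequently there is a large $n_1$ such that all the numbers $n_1T^j$, $j\ge0$, are good. Using \eqref{eq:mono} to fill the gaps between them, we obtain \eqref{eq:growth}.

\emph{Step 4: $W$ is Fr\'echet.}
We now let $\delta$ vary again. Since $g(\delta)\delta^{\beta_1}\to0$, \eqref{eq:lowtail}, \eqref{eq:growth} and (C3) show that $\omega_n\to0$. Thus $\wt B_n/v_n\toindis W$. For the same reason, Lemma \ref{lem:young}(b), \eqref{eq:growth} and tightness give
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\Pv(O_{kn}^\delta>\eta v_n)=0\qquad\text{for all }k\in\N,\ \eta>0 .
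\]
For $k=1$, this and Lemma \ref{lem:young}(a) show that, at every continuity point $x>0$ of the law of $W$,
\begin{equation}\label{eq:Ylaw}
\lim_{\delta\to0}\limsup_{n\to\infty}\big|\Pv(Y_n^\delta\le xv_n)-\Pv(W\le x)\big|=0 .
\end{equation}
For general $k$, Lemma \ref{lem:young}(a) and (c) then give $\Pv(\wt B_{kn}\le xv_n)\to\Pv(W\le x)^k$ at these points. But also $\wt B_{kn}/v_{kn}\toindis W$, and $W$ is non-degenerate by Step 2. By convergence of types, $v_{kn}/v_n$ has a limit $c_k\in(0,\infty)$, and (E1) applies. So $W$ has a law $\Fr(\gamma,c)$, and Step 2 gives $\gamma\le1/\beta_2<\theta$.

\emph{Step 5: $\mu$ is a power law.}
Let $h_n(x):=n\bmu(xv_n)$. By \eqref{eq:Ylaw} and Lemma \ref{lem:young}(c),
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\Big|\int_\delta^1h_n(x/g(t))\dd t-cx^{-\gamma}\Big|=0,\qquad x>0 .
\]
For $\delta\le1/4$ the integral is at least $h_n(2x)/4$, so $\limsup_nh_n(2x)\le4cx^{-\gamma}$. By Helly's theorem, every subsequence of $(h_n)$ has a further subsequence with a pointwise limit $h$. This limit is non-increasing, and $x^\gamma h(x)$ is bounded. Bounded convergence in $n$ and monotone convergence in $\delta$ give
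\[
\int_0^1h(x/g(t))\dd t=cx^{-\gamma},\qquad x>0 .
\]
We solve this equation as in \cite[Theorem 2.1]{JMRS}. The bounded function $\phi(y):=\e^{\gamma y}h(\e^y)-c/\kappa(\gamma)$ satisfies $\int_0^1\phi(y-\log g(t))g(t)^\gamma\dd t=0$ for all $y\in\R$. The left side is the convolution of $\phi$ with an integrable function whose Fourier transform is $\tau\mapsto\kappa(\gamma+\mathrm i\tau)$. By \eqref{eq:kappa}, this transform has no real zeros. By Wiener's theorem \cite[Chapter 9]{Rud}, the translates of such a function span a dense subspace of $L^1(\R)$. Hence $\phi=0$ almost everywhere, and by monotonicity $h(x)=cx^{-\gamma}/\kappa(\gamma)$ for all $x$. So $h_n$ converges to this function along the whole sequence. Thus $\F_n^*/v_n$ has the limit law $\Fr(\gamma,c/\kappa(\gamma))$, and (E2) completes the proof.
\end{proof}

\section{Conditional means on the linear scale}\label{sec:lin}

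In this section $\E[\F]=\infty$. We use the functional that appears in the extreme disorder regime of \cite{LO}:
\[
R_n(i):=\frac1n\sum_{j=i}^n\frac{\F_i}{S_j},\qquad V_n:=\max_{i\in[n]}R_n(i).
\]
Note that $\sum_{i\le n}R_n(i)=1$. Again we prove a limit theorem and a converse.

\begin{proposition}\label{prop:lin}
If $\mu$ is a power law with index $\gamma\in[0,1)$, then $B_n/(mn)$ converges in distribution to the limit in Theorem \ref{thm:laws}(iv) or (v), respectively. This limit is non-degenerate.
\end{proposition}

\begin{proposition}\label{prop:linconv}
Suppose that $\E[\F]=\infty$ and that Assumption \ref{ass} holds.
\begin{itemize}
\item[(a)] If $b_n/n\to0$, then $L$ is slowly varying.
\item[(b)] If $\limsup_nb_n/n>0$, then $\mu$ is a power law.
\end{itemize}
\end{proposition}

The proofs rest on three lemmas. Recall that $\F$ is independent of $(S_j)_{j\ge0}$, where $S_0=0$.

\begin{lemma}\label{lem:BV}
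We have $B_n\le mn$, and $B_n/(mn)-V_n\to0$ almost surely.
\end{lemma}

\begin{proof}
The sum $E_n:=\sum_{i\le n}e_n(i)$ satisfies $E_{n_0}=0$ and $E_{n+1}=E_n+q_n(E_n+S_n)$. By induction, $E_n\le m(n-n_0)$. So the vectors $(e_n(i))_i$ and $(mnR_n(i))_i$ both have sum at most $mn$. Both dominate the vector on the right of \eqref{eq:elow}. The sum of that vector is $m\sum_{j=n_0}^{n-1}S_j/D_j\sim mn$, because $S_j/j\to\infty$. Hence the $\ell^1$-distance between the first two vectors is $o(n)$.
\end{proof}

\begin{lemma}\label{lem:V}
Let $c,\eps\in(0,1/2)$.
\begin{itemize}
\item[(a)] We have $\liminf_n\Pv(V_n\le\eps)>0$.
\item[(b)] If $1\le l\le c^2\eps n/32$, then $\Pv(V_l\ge1-\eps)\ge\dfrac{\eps l}{4n}\,\Pv(V_n\ge c)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Fix $k$ and divide $[n]$ into the blocks $((r-1)n/k,rn/k]$, $r\in[k]$. Rank the vertices by fitness, breaking ties at random. With probability tending to $k^{-k}$, the $k$ fittest vertices lie in different blocks and arrive in order, the fittest one last. On this event, $S_j\ge h\F_i$ whenever $i$ lies in block $r$ and $j$ lies in block $r+h$. Hence $V_n\le2(2+\log k)/k$, which is less than $\eps$ for large $k$.

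(b) Let $k=\lfloor cn/2\rfloor$, so that $k\ge cn/4\ge l$. The terms $j\le k$ contribute at most $c/2$ to $R_n(i)$. So if $R_n(i)\ge c$, then $\F_i\ge cS_j/2$ for some $j>k$. Such an $S_j$ is at least the sum of the first $k$ fitness values with index different from $i$. A union bound gives $\Pv(V_n\ge c)\le n\,\Pv(S_k\le2\F/c)$.

By exchangeability and Markov's inequality, $S_l\le2(l/k)S_k$ with probability at least $1/2$, given $S_k$ and $\F$. Since $4l/(ck)\le\eps/2$, we obtain
\[
\Pv(S_l\le\eps\F/2)\ge\Pv(V_n\ge c)/(2n).
\]
Finally, $1-R_l(i)\le(i-1)/l+(S_l-\F_i)/\F_i$. So each of the events $\{R_l(i)\ge1-\eps\}$, $i\le\lceil\eps l/2\rceil$, has probability at least $\Pv(S_l\le\eps\F/2)$. These events are disjoint, which proves (b).
\end{proof}

\begin{lemma}\label{lem:taub}
If $V_n\toindis W$ and $\Pv(W>0)>0$, then $\mu$ is a power law.
\end{lemma}

\begin{proof}
Let $\Xi(\lambda):=\E[\e^{-\lambda(1-W)}]$. Choose $c\in(0,1/2)$ with $\Pv(W>c)>0$. Apply Lemma \ref{lem:V}(b) with $n=\lceil32l/(c^2\eps)\rceil$ and let $l\to\infty$. This gives $\Pv(W\ge1-\eps)\ge c_1\eps^2$ for all $\eps<1/2$, with a constant $c_1>0$. Hence
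\begin{equation}\label{eq:Xi}
\Xi(\lambda)\ge c_1\e^{-1}\lambda^{-2},\qquad\lambda>2 .
\end{equation}
Define
\[
\Phi(s):=-\log\E[\e^{-s\F}],\qquad\Psi(s):=\int_0^1\Phi(su)\dd u,\qquad Q_t(\lambda):=t\,\E\big[\e^{-t\Psi(\lambda/\F)}\big].
\]
Both $\Phi$ and $\Psi$ are continuous, strictly increasing and vanish at $0$. Our first goal is
\begin{equation}\label{eq:Q}
\lim_{\lambda\to\infty}\limsup_{t\to\infty}\Big|\frac{Q_t(\lambda)}{\lambda\Xi(\lambda)}-1\Big|=0 .
\end{equation}
Since $Q_t(\lambda)/t$ is monotone in $t$, it suffices to consider integer $t$.

Let $\bar S_n:=\frac1n\sum_{j=1}^nS_j$ and $\bar S_n^-:=\frac1n\sum_{j=1}^{n-1}S_j$. Their Laplace transforms at $s$ are $\exp\{-\sum_j\Phi(sj/n)\}$, with $j$ running up to $n$ and $n-1$ respectively. As $\Phi$ is increasing,
\begin{equation}\label{eq:lap}
\E[\e^{-s\bar S_n}]\le\e^{-n\Psi(s)}\le\E[\e^{-s\bar S_n^-}].
\end{equation}
Moreover, $1-R_n(i)$ has the same law as
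\[
U_{n,i}:=\frac{i-1}n+\frac1n\sum_{j=i-1}^{n-1}\frac{S_j}{\F+S_j}.
\]
We will also use that $n/\lambda\le\sum_{i\ge1}\e^{-\lambda(i-1)/n}\le1+n/\lambda$.

\emph{Upper bound on $Q$.} Let $\lambda>1$. For $i\ge1$ put $U'_{n,i}:=(i-1)/n+\bar S_n^-/\F$, so that $U_{n,i}\le U_{n,i}'$ for $i\le n$. At most one $i$ has $R_n(i)>1/2$. Hence, using \eqref{eq:lap} in the last step,
\begin{align*}
\E[\e^{-\lambda(1-V_n)}]&\ge\sum_{i\ge1}\E\big[\e^{-\lambda U_{n,i}'};\,U_{n,i}'<1/2\big]\\
&\ge\sum_{i\ge1}\E[\e^{-\lambda U_{n,i}'}]-\e^{-(\lambda-1)/2}\sum_{i\ge1}\E[\e^{-U_{n,i}'}]\\
&\ge Q_n(\lambda)/\lambda-\e^{-(\lambda-1)/2}(n+1)\E[\e^{-\bar S_n^-/\F}].
\end{align*}
With $k=\lfloor n/2\rfloor$ we have $2\bar S_n^-/\F\ge S_k/\F\ge\#\{j\le k:\F_j\ge\F\}$. By exchangeability, this count stochastically dominates the uniform law on $\{0,\dots,k\}$. So $(n+1)\E[\e^{-\bar S_n^-/\F}]\le2\sum_{r\ge0}\e^{-r/2}\le6$, and
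\begin{equation}\label{eq:Qup}
\limsup_{n\to\infty}Q_n(\lambda)/\lambda\le\Xi(\lambda)+6\e^{-(\lambda-1)/2}.
\end{equation}

\emph{Lower bound on $Q$.} Let $\eta\in(0,1/4)$, let $n$ be large, and now put $k=\lfloor(1-\eta)n\rfloor$. Suppose that $U_{n,i}\le\eta^2$. Then $i\le\eta^2n+1\le k$. The terms $j\ge k$ in $U_{n,i}$ show that $S_k/(\F+S_k)\le\eta$. Hence $S_j/(\F+S_j)\ge(1-\eta)S_j/\F$ for all $j\le k$. Since $S_j$ is increasing,
\[
\sum_{j=i}^kS_j\ge(k-i+1)\bar S_k\ge(1-2\eta)n\bar S_k .
\]
So $U_{n,i}\le\eta^2$ implies $U_{n,i}\ge(i-1)/n+(1-3\eta)\bar S_k/\F$. With $\lambda':=\lambda/(1-3\eta)$, \eqref{eq:lap} gives
\[
\E[\e^{-\lambda'(1-V_n)}]\le\e^{-\lambda\eta^2}+\sum_{i\le n}\E\big[\e^{-\lambda'U_{n,i}};\,U_{n,i}\le\eta^2\big]\le\e^{-\lambda\eta^2}+\Big(1+\frac n{\lambda'}\Big)\frac{Q_k(\lambda)}k .
\]
As $n\to\infty$, the index $k$ runs through all large integers, and $(1-\eta)\lambda'\ge\lambda$. Together with Jensen's inequality, we get
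\begin{equation}\label{eq:Qlow}
\liminf_{k\to\infty}Q_k(\lambda)/\lambda\ge\Xi(\lambda')-\e^{-\lambda\eta^2}\ge\Xi(\lambda)^{1/(1-3\eta)}-\e^{-\lambda\eta^2}.
\end{equation}
Take $\eta=\lambda^{-1/4}$. By \eqref{eq:Xi}, the right sides of \eqref{eq:Qup} and \eqref{eq:Qlow} are both $(1+o(1))\Xi(\lambda)$ as $\lambda\to\infty$. This proves \eqref{eq:Q}.

\emph{Inversion.} We deduce that
\begin{equation}\label{eq:inv}
\lim_{\lambda\to\infty}\limsup_{x\to\infty}\Big|\frac{\Pv(\F\ge\lambda x)}{\lambda\Xi(\lambda)\Psi(1/x)}-1\Big|=0 .
\end{equation}
Suppose not. Then there are $\lambda_r\to\infty$ and $x_r$ for which the ratio stays away from $1$, and each $x_r$ may be taken as large as we wish. Let $y_r:=\Psi(1/x_r)$. Let $\nu_r$ be the law of $\Psi(\lambda_r/\F)/y_r$, multiplied by $(y_r\lambda_r\Xi(\lambda_r))^{-1}$. The Laplace transform of $\nu_r$ at $t>0$ is
\[
\frac{Q_{t/y_r}(\lambda_r)}{t\,\lambda_r\Xi(\lambda_r)}.
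\]
By \eqref{eq:Q}, this tends to $1/t$ for every $t>0$, provided that $x_r$ grows fast enough. The continuity theorem for Laplace transforms of measures \cite[XIII.1, Theorem 2a]{Fel} shows that $\nu_r([0,z])\to z$ for all $z>0$. But $\nu_r([0,1])$ is exactly the ratio in \eqref{eq:inv} at $(\lambda_r,x_r)$. This contradiction proves \eqref{eq:inv}.

Finally, fix $z>0$ and apply \eqref{eq:inv} to $\lambda$ and to $z\lambda$. It follows that the upper and lower limits of $\Pv(\F\ge zx)/\Pv(\F\ge x)$ as $x\to\infty$ are both $(1+o(1))z\,\Xi(z\lambda)/\Xi(\lambda)$ as $\lambda\to\infty$. These two limits do not depend on $\lambda$, so they are positive, finite and equal. Hence $\Pv(\F\ge x)$ is regularly varying, and so is $\bmu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:linconv}]
(a) By (C1) and Lemma \ref{lem:BV}, $V_n\toinp0$. The conclusion is a variant of O'Brien's theorem on $\F_n^*/S_n$ \cite{OB}, and we give the short argument. For large $x$ let $n=\lceil x/(2L(x))\rceil$, which tends to infinity with $x$. Then $\Pv(S_{n-1}\ge x)\le(n-1)L(x)/x\le1/2$. The events $\{\F_i>x>S_n-\F_i\}$, $i\le\lceil n/2\rceil$, are disjoint, and each implies $V_n\ge1/4$. So
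\[
\frac{x\bmu(x)}{8L(x)}\le\frac{n\bmu(x)}4\le\Pv(V_n\ge1/4)\longrightarrow0 .
\]
Since $L(x)=\int_0^x\bmu(y)\dd y$, this shows that $L$ is slowly varying.

(b) By Lemma \ref{lem:taub}, it suffices to show that $V_n$ has a non-zero limit in distribution. For this we must exclude oscillations of $r_n:=b_n/(mn)$. This sequence is bounded, by (C2) and $B_n\le mn$. We claim that
\begin{equation}\label{eq:subseq}
V_n\toindis rW\qquad\text{along every subsequence on which }r_n\to r .
\end{equation}
For $r=0$ this follows from (C1) and Lemma \ref{lem:BV}. For $r>0$, Lemmas \ref{lem:BV} and \ref{lem:V}(a) together with (C3) give $\omega_n\to0$ along the subsequence, and \eqref{eq:subseq} follows.

Since $V_n\le1$ and $\limsup r_n>0$, the variable $W$ is bounded. We multiply $r_n$ and divide $W$ by the same constant, which preserves \eqref{eq:subseq}, so that the essential supremum of $W$ becomes $1$. Then $\bar r:=\limsup r_n\in(0,1]$. We show that $r_n\to1$.

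Let $c=\bar r/4$, $\eps\in(0,1/4)$ and $\delta=c^2\eps/32$. By \eqref{eq:subseq}, $\Pv(V_n\ge c)\ge\Pv(W>1/2)/2>0$ for all large $n$ with $r_n\ge2c$. For these $n$, Lemma \ref{lem:V}(b) bounds $\Pv(V_l\ge1-\eps)$ from below by a positive constant, uniformly in $l\in[\delta^2n/2,\delta n]$. By \eqref{eq:subseq} and $W\le1$, there is therefore $n_1$ such that
\begin{equation}\label{eq:back}
n\ge n_1,\ r_n\ge2c\quad\Longrightarrow\quad r_l\ge1-2\eps\ \text{ for all integers }l\in[\delta^2n/2,\delta n].
\end{equation}
Given $l\ge n_1$, let $n$ be the smallest integer with $n\ge l/\delta$ and $r_n\ge2c$. By \eqref{eq:back}, $n':=\lfloor\delta n\rfloor$ satisfies $r_{n'}\ge1-2\eps\ge2c$. Minimality of $n$ forces $n'<l/\delta$. So $l\in[\delta^2n/2,\delta n]$, and $r_l\ge1-2\eps$ by \eqref{eq:back}. Hence $r_n\to1$ and $V_n\toindis W$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lin}]
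By Lemma \ref{lem:BV} it suffices to consider $V_n$. Ties in fitness are broken by independent uniform labels.

Let $\gamma\in(0,1)$. This case is \cite[Proposition 5.1]{LO}, and here is a short proof. List the points $(t_k,f_k)$ of $\Pi$ in decreasing order of $f_k$, and let $i_{n,k}$ be the $k$th fittest vertex in $[n]$. The point process of the pairs $(i/n,\F_i/u_n)$ converges to $\Pi$ \cite[Corollary 4.19]{Res}. By Karamata's theorem, $n\E[\F;\F\le\eps u_n]/u_n\to\gamma\eps^{1-\gamma}/(1-\gamma)$. Hence $(\F_{i_{n,k}}/u_n)_k$ converges in distribution in $\ell^1$ to $(f_k)_k$, jointly with $i_{n,k}/n\to t_k$ for all $k$. Realise this convergence almost surely. By bounded convergence, $R_n(i_{n,k})\to\int_{t_k}^1f_k/\sigma(s)\dd s$ for each $k$. These limits sum to one. By Scheff\'e's lemma the convergence holds in $\ell^1$, so the maxima converge.

Let $\gamma=0$. Then $\F_j^*/S_j\toinp1$ by Darling's theorem \cite{Dar}, see also \cite{MR}. Let $N_n(i)$ be the number of $j\le n$ for which $i$ is the fittest vertex in $[j]$. Then
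\[
\sum_{i\le n}\Big|R_n(i)-\frac{N_n(i)}n\Big|\le\frac2n\sum_{j\le n}\Big(1-\frac{\F_j^*}{S_j}\Big)\longrightarrow0\qquad\text{in mean.}
\]
The non-zero $N_n(i)$ are the lengths of the pieces obtained by cutting a uniform random permutation before each record. By Foata's bijection, they are distributed as the cycle lengths of a uniform permutation of $[n]$. By Goncharov's theorem, see \cite[Section 1.1]{ABT}, the longest cycle has length at most $xn$ with probability tending to $\varrho(1/x)$.

In both cases the limit is positive, and by Lemma \ref{lem:V}(a) it charges every neighbourhood of $0$. It is therefore non-degenerate.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

We now combine the propositions of the previous four sections.

\begin{proof}[Proof of Theorem \ref{thm:as} and of Theorem \ref{thm:laws}(i)]
By Proposition \ref{prop:deg}(a), $\Zm_n(i)+\F_i\sim\xi_ia_n$. So parts (i) and (ii) of Theorem \ref{thm:as} follow from Lemma \ref{lem:an}.

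Suppose that \eqref{eq:WD} holds. Then $a_n\sim An^{1/\theta}$ by Lemma \ref{lem:an}, and $\F_i=o(i^{1/\theta})$ by the Borel--Cantelli lemma. By \eqref{eq:unif} with $\eps=1$,
\[
\sup_{n\ge i\vee n_0}\frac{\Zm_n(i)}{a_n}\le\frac{2\F_i+K_1\log(i+1)}{a_i}\longrightarrow0\qquad\text{as }i\to\infty .
\]
Since $\xi_1>0$, only finitely many vertices can attain the maximal degree at large times. Their limits $\xi_i$ are distinct by Proposition \ref{prop:deg}(c). So $I_n$ is eventually constant, and $M_n/n^{1/\theta}\to A\max_i\xi_i$. As $A$ is a function of the fitness values, Proposition \ref{prop:deg}(c) also shows that this limit has no atoms.

If \eqref{eq:WD} fails, Proposition \ref{prop:conc} gives $M_n/B_n\to1$ and $M_n/a_n\to\infty$. For fixed $i$ we have $\Zm_n(i)=O(a_n)$, so $I_n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:laws}(ii)--(v)]
In all these cases \eqref{eq:WD} fails, so Proposition \ref{prop:conc} applies. Parts (iv) and (v) then follow from Proposition \ref{prop:lin}.

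For the other two parts, suppose that $\mathbf B_n(k_n)/b_n\toindis(W_1,W_2)$, with law $\Fr(\gamma,\kappa_1)\otimes\Fr(\gamma,\kappa_2)$. By Proposition \ref{prop:conc}, the same holds with $\Zm_n(i)$ in place of $e_n(i)$. The variables $W_1^{-\gamma}$ and $W_2^{-\gamma}$ are independent exponentials with rates $\kappa_1$ and $\kappa_2$. Hence
\[
\Pv(I_n\le k_n,\ M_n\le xb_n)\longrightarrow\Pv(W_2\le W_1\le x)=\frac{\kappa_1}{\kappa_1+\kappa_2}\,\e^{-(\kappa_1+\kappa_2)x^{-\gamma}}.
\]
With $k_n=tn$ and $b_n=u_n/\theta_n$, Proposition \ref{prop:strong} now gives (iii). In case (ii), the bound $\bmu(x)\le x^{-\theta}H(x)$ shows that all moments of order less than $\theta$ are finite, so Proposition \ref{prop:crit}(b) applies. The event $\{I_n\le\tau_n^\theta n\}$ equals $\{H(b_n(I_n/n)^{1/\theta})\le uH(b_n)\}$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
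Under (c), one of the five cases of Theorem \ref{thm:laws} applies. Each has a positive, non-degenerate limit, so (a) and (b) hold.

Conversely, suppose that (a) or (b) holds. Under \eqref{eq:WD}, $H$ has a positive finite limit and (c) holds. So assume that \eqref{eq:WD} fails. Then $M_n/B_n\to1$ almost surely, and we claim that Assumption \ref{ass} holds. In case (b), take $\omega_n=0$. In case (a), let $W'$ be the limit and let $w_*\ge-\infty$ be its essential infimum. Since $M_n\ge0$, we have $\liminf c_n/d_n\ge-w_*$. If $w_*=-\infty$, then $M_n/c_n\toinp1$, and we are in case (b). Otherwise put $c_n':=(c_n+w_*d_n)_+$, so that $(M_n-c_n')/d_n\toindis W:=W'-w_*\ge0$. Then Assumption \ref{ass} holds with $b_n=c_n'+d_n$ and $\omega_n=c_n'/b_n$.

We distinguish three cases. If $\theta<\infty$ and $\E[\F^p]<\infty$ for all $p\in(0,\theta)$, then $H$ is slowly varying by Proposition \ref{prop:crit}(a). If $\theta<\infty$ and $\E[\F^p]=\infty$ for some $p\in(0,\theta)$, then $\mu$ is a power law with index less than $\theta$ by Proposition \ref{prop:strongconv}. Finally, let $\theta=\infty$. By Proposition \ref{prop:linconv}, $\mu$ is a power law or $L$ is slowly varying. In the latter case, Proposition \ref{prop:strongconv} with $p=1$ shows again that $\mu$ is a power law. So (c) holds in every case.
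\end{proof}

\begin{thebibliography}{99}

\bibitem{ABT} R.~Arratia, A.~D. Barbour and S.~Tavar\'e. \emph{Logarithmic Combinatorial Structures: a Probabilistic Approach}. European Mathematical Society, 2003.

\bibitem{BB} S.~Banerjee and S.~Bhamidi. Persistence of hubs in growing random networks. \emph{Probab. Theory Related Fields}, 180:891--953, 2021.

\bibitem{BA} A.-L. Barab\'asi and R.~Albert. Emergence of scaling in random networks. \emph{Science}, 286:509--512, 1999.

\bibitem{Bh} S.~Bhamidi. Universal techniques to analyze preferential attachment trees: global and local analysis. Preprint, 2007.

\bibitem{BiB} G.~Bianconi and A.-L. Barab\'asi. Bose--Einstein condensation in complex networks. \emph{Phys. Rev. Lett.}, 86:5632--5635, 2001.

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem{Br} L.~Breiman. On some limit theorems similar to the arc-sin law. \emph{Theory Probab. Appl.}, 10:323--331, 1965.

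\bibitem{Dar} D.~A. Darling. The influence of the maximum term in the addition of independent random variables. \emph{Trans. Amer. Math. Soc.}, 73:95--107, 1952.

\bibitem{DM} S.~Dereich and P.~M\"orters. Random networks with sublinear preferential attachment: degree evolutions. \emph{Electron. J. Probab.}, 14:1222--1267, 2009.

\bibitem{ER} G.~Erg\"un and G.~J. Rodgers. Growing random networks with fitness. \emph{Physica A}, 303:261--272, 2002.

\bibitem{Fel} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications, Vol.~II}. Wiley, second edition, 1971.

\bibitem{Iyer} T.~Iyer. Persistent hubs in CMJ branching processes with independent increments and preferential attachment trees. arXiv:2410.24170.

\bibitem{JMRS} M.~Jacobsen, T.~Mikosch, J.~Rosi\'nski and G.~Samorodnitsky. Inverse problems for regular variation of linear filters, a cancellation property for $\sigma$-finite measures and identification of stable laws. \emph{Ann. Appl. Probab.}, 19:210--242, 2009.

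\bibitem{Lo} T.~Y.~Y. Lo. Weak local limit of preferential attachment random trees with additive fitness. arXiv:2103.00900.

\bibitem{LO} B.~Lodewijks and M.~Ortgiese. A phase transition for preferential attachment models with additive fitness. \emph{Electron. J. Probab.}, 25, no.~146, 1--54, 2020. Results are numbered as in arXiv:2002.12863.

\bibitem{LO2} B.~Lodewijks and M.~Ortgiese. The maximal degree in random recursive graphs with random weights. arXiv:2007.05438.

\bibitem{MR} R.~A. Maller and S.~I. Resnick. Limiting behaviour of sums and the term of maximum modulus. \emph{Proc. London Math. Soc. (3)}, 49:385--422, 1984.

\bibitem{Mori} T.~F. M\'ori. The maximum degree of the Barab\'asi--Albert random tree. \emph{Combin. Probab. Comput.}, 14:339--348, 2005.

\bibitem{OB} G.~L. O'Brien. A limit theorem for sample maxima and heavy branches in Galton--Watson trees. \emph{J. Appl. Probab.}, 17:539--545, 1980.

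\bibitem{Res} S.~I. Resnick. \emph{Extreme Values, Regular Variation, and Point Processes}. Springer, 1987.

\bibitem{Rud} W.~Rudin. \emph{Functional Analysis}. McGraw-Hill, second edition, 1991.

\bibitem{Sen} D.~S\'enizergues. Geometry of weighted recursive and affine preferential attachment trees. \emph{Electron. J. Probab.}, 26, 2021. arXiv:1904.07115.

\end{thebibliography}
\end{document}
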